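\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.54cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Selection of pulled fronts without a stabilizing exponential weight}
\author{Claude}
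\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A pulled invasion front is expected to be selected when it is marginally stable in the pointwise sense. The existing general proofs assume more, namely that one exponential weight makes the whole essential spectrum marginally stable. For semilinear parabolic systems of arbitrary order, we replace this assumption by finitely many non-resonance conditions on the dispersion relation. The critical front then attracts an open set of steep initial data, with the delay $\frac{3}{2\eta_*}\log t$, and localized perturbations decay like $t^{-3/2}$, although the linearization may be unstable in every exponentially weighted space. The proof uses a Poincar\'e normal form built on the dispersion curve. We verify the hypotheses for a robust class of fully coupled reaction-diffusion systems, and give a family in which non-resonance is the exact threshold for selection.
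\end{abstract}

\section{Introduction}

\subsection{Background and main results}

A local disturbance of an unstable state grows and spreads behind a front. In the Fisher-KPP equation $u_t=u_{xx}+u-u^2$, steep nonnegative data converge to the slowest monotone front, located at $2t-\frac32\log t+\rO(1)$ \cite{Bramson}, and localized perturbations of this front decay like $t^{-3/2}$ \cite{Gallay}. The marginal stability conjecture \cite{DL,EvS,vS} predicts the same behavior in the absence of a comparison principle. The selected front should be the one whose leading edge neither grows nor decays exponentially at a fixed position in the co-moving frame. Such pointwise growth is governed by pinched double roots of the dispersion relation \cite{Briggs,HS}.

Avery and Scheel proved the $t^{-3/2}$ decay \cite{AS1} and then selection \cite{AS2} for scalar equations of arbitrary order, and Avery extended the selection theorem to systems \cite{A}. These results need a single weight $e^{\eta x}$ in which the entire essential spectrum is marginally stable. When several modes are present in the leading edge, they may require different weights. The linearization can then be pointwise stable and yet unstable in every exponentially weighted space. This is called a \emph{remnant instability} \cite{SS}, and it occurs in open sets of equations.

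Little is known in this regime. Faye, Holzer, Scheel and Siemer \cite{FHSS} proved stability of the critical front despite a remnant instability, for a KPP equation forced by a linear Swift-Hohenberg equation. In the opposite direction, Faye, Holzer and Scheel \cite{FHS} showed that nonlinear resonances between modes can produce speeds above the pinched double root speed. So the weight is not necessary, and pointwise stability is not sufficient. This gap is the subject of the closing example of \cite{AS1}. It is discussed again in the review \cite[\S7.2]{AHS}, which notes that \cite{FHSS} does not give selection.

The contributions of this paper are the following.
\begin{enumerate}[(i)]
\item We prove selection and sharp decay for general systems from pointwise marginal stability and an explicit non-resonance condition. No weight, skew-product structure or comparison principle is assumed.
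\item We construct a normal form for the leading edge that commutes with translations. It makes the nonlinearity as strongly localized as the most amplified upstream mode requires, and it is unaffected by the logarithmic drift of the frame.
\item We show that the non-resonance condition cannot be dropped, and that it is sharp in a family containing the closing example of \cite{AS1}.
\end{enumerate}

We consider
\begin{equation}\label{e:pde}
u_t=\mathcal P(\partial_x)u+f(u),\qquad u(x,t)\in\R^n,\qquad \mathcal P(\nu)=\sum_{k=1}^{2m}P_k\nu^k .
\end{equation}
The $P_k$ are real matrices, the eigenvalues of $(-1)^mP_{2m}$ have negative real part, $f$ is smooth, and $f(0)=f(u_-)=0$. For a speed $c_*$, set
\[
M(\nu)=\mathcal P(\nu)+c_*\nu+f'(0),\qquad \cM=M(\partial_z),\qquad d(\lambda,\nu)=\det(\lambda-M(\nu)),
\]
where $z$ is the co-moving coordinate. The \emph{dispersion curve} is $\cS=\{d=0\}$, and we write its points as $\xi=(\lambda,\nu)$. If $M$ is block diagonal, we also allow $\cS$ to be the disjoint union of the curves of the blocks. Derivatives of $d$ at a point of $\cS$ then refer to the determinant of its block.

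\begin{hyp}[Marginal pointwise stability]\label{h:1}
There are $c_*,\eta_*>0$ such that $\cS\cap\{\Re\lambda\ge0\}$ is the union of two closed sets $\cS^\s$ and $\cS^\un$ that meet only at a point $\xi_*=(0,-\eta_*)$, with the following properties.
\begin{enumerate}[(i)]
\item Near $\xi_*$ we have $\partial_\lambda d\neq0$, and $\cS$ is a graph $\lambda=\alpha(\nu+\eta_*)^2+\rO((\nu+\eta_*)^3)$ with $\alpha>0$. There, $\Re\nu\le-\eta_*$ on $\cS^\s$ and $\Re\nu\ge-\eta_*$ on $\cS^\un$.
\item We have $\Re\nu<0$ on $\cS^\s$, and $\Re\nu>0$ at all points of $\cS^\un$ with $|\lambda|$ large.
\end{enumerate}
\end{hyp}

Thus $\xi_*$ is the only pinched double root in $\Re\lambda\ge0$. The \emph{stable roots}, in $\cS^\s$, carry signals ahead of the front and decay as they go. The \emph{unstable roots}, in $\cS^\un$, carry signals back toward the front and may amplify them. The slowest decay and the strongest amplification are
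\[
\eta^\s=\min_{\cS^\s}(-\Re\nu),\qquad \eta^\un=\max_{\cS^\un}(-\Re\nu),\qquad 0<\eta^\s\le\eta_*\le\eta^\un .
\]
They are attained because, by parabolicity, $\cS\cap\{\Re\lambda\ge0,\ |\Re\nu|\le C\}$ is compact. A stabilizing weight exists only if $\eta^\s=\eta^\un$. We allow $\eta^\un/\eta^\s$ to be arbitrarily large.

\begin{hyp}[Non-resonance]\label{h:2}
On the compact set $\cS^\s\cap\{\Re\nu\ge-\eta^\un\}$ we have $\nabla d\ne0$. Moreover,
\begin{equation}\label{e:NR}
d(\lambda_1+\dots+\lambda_j,\ \nu_1+\dots+\nu_j)\neq0
\end{equation}
whenever $j\ge2$, $(\lambda_i,\nu_i)\in\cS^\s$ for all $i$, and $\Re(\nu_1+\dots+\nu_j)\ge-\eta^\un$.
\end{hyp}

Only the orders $j\le\eta^\un/\eta^\s$ are involved. In particular, \eqref{e:NR} is empty when $\eta^\un<2\eta^\s$.

\begin{hyp}[Stable wake]\label{h:3}
For all $k\in\R$, the eigenvalues of $\mathcal P(ik)+ikc_*+f'(u_-)$ have negative real part.
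\end{hyp}

Decay rates no longer distinguish stable from unstable roots, so we state the conditions on the front through its expansion at $+\infty$. An \emph{exponential polynomial} is a finite sum of terms $\pi(z)e^{\nu z}$ with vector polynomials $\pi$, and the $\nu$ are its \emph{exponents}. For $\Re\lambda\ge0$, let $E^\s_\lambda$ be spanned by the solutions $\pi(z)e^{\nu z}$ of $\cM p=\lambda p$ that belong to points $(\lambda,\nu)\in\cS^\s$. A function $v$ is \emph{outgoing at $\lambda$} if, for some $\kappa>\eta^\un$,
\begin{equation}\label{e:out}
v(z)=p(z)+e(z)+\rO(e^{-\kappa z})\qquad\text{as }z\to\infty .
\end{equation}
Here $p\in E^\s_\lambda$, and $e$ is an exponential polynomial with exponents $\nu+\nu_1+\dots+\nu_j$, where $j\ge1$ and $(\lambda,\nu),(0,\nu_i)\in\cS^\s$. At $\lambda=0$, we call $v$ \emph{strictly outgoing} if the part of $p$ belonging to $\xi_*$ contains no term $ze^{-\eta_*z}$.

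\begin{hyp}[Critical front]\label{h:4}
Equation \eqref{e:pde} has a solution $q_*(x-c_*t)$ such that $q_*(-\infty)=u_-$ and $q_*$ is outgoing at $0$.
\end{hyp}

\begin{hyp}[No outgoing eigenfunctions]\label{h:5}
Let $\mathcal A=\mathcal P(\partial_z)+c_*\partial_z+f'(q_*)$. For $\Re\lambda\ge0$, no nonzero solution of $\mathcal Av=\lambda v$ is bounded at $-\infty$ and outgoing at $\lambda$ (strictly outgoing, if $\lambda=0$).
\end{hyp}

Let $H^k_\kappa$ be the space with norm $\|(1+e^{\kappa z})v\|_{H^k(\R)}$. Fix a smooth $\bar u$ with $\bar u=u_-$ on $z\le-2$ and $\bar u=0$ on $z\ge-1$.

\begin{thm}[Selection]\label{t:1}
Assume Hypotheses \ref{h:1}--\ref{h:5}, and let $\kappa>\eta^\un$. There is a nonempty open set $\mathcal U\subset\bar u+H^{2m-1}_\kappa$ such that, for each $u_0\in\mathcal U$, the solution of \eqref{e:pde} is global and
\[
\lim_{t\to\infty}\Big\|u\Big(\cdot+c_*t-\frac{3}{2\eta_*}\log t+x_\infty,\ t\Big)-q_*\Big\|_{H^{2m-1}(\R)}=0
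\]
for some $x_\infty=x_\infty(u_0)\in\R$. In particular, $\mathcal U$ contains data that vanish for all large $x$.
\end{thm}

\begin{thm}[Stability with asymptotics]\label{t:2}
Assume Hypotheses \ref{h:1}--\ref{h:5}, and let $\kappa>\eta^\un$. If $u_0=q_*+v_0$ with $v_0$ sufficiently small in $H^{2m-1}_\kappa$, then $v(\cdot,t)=u(\cdot+c_*t,t)-q_*$ satisfies
\[
\|v(\cdot,t)\|_{H^{2m-1}}\le C(1+t)^{-3/2}\|v_0\|_{H^{2m-1}_\kappa}.
\]
Moreover, $t^{3/2}v(\cdot,t)\to\alpha_*q_*'$ in $H^{2m-1}$ for some $\alpha_*\in\R$.
\end{thm}

\subsection{Preliminaries, notation, and remarks}\label{s:rem}

\noindent\textbf{The case of a single weight.} Under the hypotheses of \cite{AS2,A}, the sets $\cS^\s$ and $\cS^\un$ are separated by the line $\Re\nu=-\eta_*$. Then $\eta^\s=\eta^\un$, Hypothesis \ref{h:2} holds automatically, and Hypothesis \ref{h:5} is the usual condition on point spectrum. Those papers allow less localized data than we do. They show that the solution stays close to the front, whereas Theorem \ref{t:1} gives convergence.

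\smallskip
\noindent\textbf{Outgoing solutions and eigenfunctions.} Suppose that, at a given $\lambda$, a line $\Re\nu=-\eta$ has all stable roots strictly on its left and all unstable roots strictly on its right. Then an outgoing solution decays faster than every unstable mode, so it is an eigenfunction in the weight $e^{\eta z}$. The weight may depend on $\lambda$. Also, the front is automatically outgoing if it decays exponentially and $\xi_*$ is the only point of $\cS^\un$ with $\lambda=0$ and $\Re\nu<0$.

\smallskip
\noindent\textbf{The first resonance.} Hypothesis \ref{h:2} forces $2\eta^\s>\eta_*$. Indeed, $\nu$ is an open map on $\cS$, so $\eta^\s$ is attained on $\Re\lambda=0$. The largest real part of a stable root at $\lambda=i\omega$ is continuous in $\omega$ and tends to $-\infty$. If $2\eta^\s\le\eta_*$, some $\xi\in\cS^\s$ therefore has $\Re\lambda=0$ and $\Re\nu=-\eta_*/2$, and then $\xi+\bar\xi=\xi_*$. This is a $2{:}1$ resonance of the kind found in \cite{FHS}. When $\eta^\un=\eta_*$, condition \eqref{e:NR} is thus equivalent to $2\eta^\s>\eta_*$.

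\smallskip
\noindent\textbf{Method.} To control the unstable roots, sources must decay faster than $e^{-\eta^\un z}$. The solution decays only like $e^{-\eta^\s z}$, so the nonlinearity is in general not such a source. We describe the slow part of the tail by an amplitude on a contour in $\cS$, and remove its products by a multilinear change of variables. This adapts Poincar\'e's normal form, in the spirit of \cite{Shatah} and of the non-resonant invariant manifolds of \cite{CFL}. The expansion of the resolvent in $\sqrt\lambda$ and its construction from the asymptotic operators follow \cite{AS1}. The rescaling by $t^{3/2}$ in the delayed frame is that of \cite{NRR,AS2}. We do not construct an approximate solution by matched asymptotics.

\smallskip
\noindent\textbf{Notation.} We write $N(u)=f(u)-f'(0)u$, $\jp t=1+|t|$ and $\tilde g(\nu)=\int e^{-\nu z}g(z)\,dz$. We fix a smooth $\chi$ with $\chi=0$ on $z\le0$ and $\chi=1$ on $z\ge1$, and set $\chi_0=\chi(\cdot+2)$. All contours are chosen symmetric under complex conjugation, so that our constructions preserve real functions. Nonlinear maps act on real elements, and their derivatives are extended complex linearly. Evolution equations are understood in the mild sense \cite{Henry}.

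\smallskip
\noindent\textbf{Outline.} Section \ref{s:2} introduces the state space and estimates the constant coefficient problem. Section \ref{s:3} constructs the normal form. Sections \ref{s:4} and \ref{s:5} give linear estimates, first in the frame of speed $c_*$ and then in the delayed frame. The theorems are proved in Section \ref{s:6}, and Section \ref{s:7} contains examples.

\section{The asymptotic operator}\label{s:2}

\subsection{Amplitudes and the state space}

Set $\eta_0=\eta^\s/2$ and $\kappa_i=\eta^\un+i\eps$ for $i=1,\dots,5$. By compactness, $\cS^\s\cap\{\Re\nu\ge-\eta^\un\}$ has a compact neighborhood $\Omega$ in $\cS$, with smooth boundary, on which $\nabla d\ne0$ and $\Re\nu\le-\eta_0$, and such that for small $\eps$
\begin{equation}\label{e:NR2}
d(\xi_1+\dots+\xi_j)\ne0\quad\text{if } j\ge2,\ \ \xi_i\in\Omega,\ \ \Re(\nu_1+\dots+\nu_j)\ge-\kappa_5 .
\end{equation}
We fix $\eps<\eta_0/5$ so small that also:
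\begin{itemize}
\item $\cS^\s\cap\{\Re\nu\ge-\kappa_3\}$ lies in the interior of $\Omega$;
\item the remainder in the expansion \eqref{e:out} of $q_*$ is $\rO(e^{-\kappa_5z})$;
\item no sum of stable roots at $\lambda=0$ has real part in $[-\kappa_5,-\eta^\un)$.
\end{itemize}
We may assume that the line $\Re\nu=-\kappa_3$ misses the finitely many zeros of $\partial_\lambda d$ in $\Omega$. It suffices to prove the theorems for $\kappa=\kappa_3$, since for larger $\kappa$ the space $H^{2m-1}_\kappa$ embeds densely. We write
\[
Y=H^0_{\kappa_3},\qquad Y_1=H^{2m-1}_{\kappa_3},\qquad Y_+=\{g\in Y: g=0\text{ on }z<0\}.
\]
A function is \emph{negligible} if it lies in $H^{2m-1}_\kappa$ for some $\kappa>\kappa_2$.

On $\Omega$, the matrix-valued one-form
\[
\varpi=\operatorname{adj}(\lambda-M(\nu))\frac{d\nu}{\partial_\lambda d}=-\operatorname{adj}(\lambda-M(\nu))\frac{d\lambda}{\partial_\nu d}
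\]
is holomorphic. In the block diagonal case it is formed in the relevant block and extended by zero. Where $\partial_\lambda d\ne0$, it equals $d\nu$ times the spectral projection of $M(\nu)$ for the eigenvalue $\lambda$. Hence $M(\nu)\varpi=\varpi M(\nu)=\lambda\varpi$.

Let $\Gamma=\partial\Omega\cap\{\Re\nu\ge-\kappa_2\}$, oriented as a boundary. An \emph{amplitude} is an integrable $\C^n$-valued one-form $a$ on $\Gamma$. For $g$ supported in $z\ge0$ and $z\ge 0$, we set
\[
\ba[g]=\frac1{2\pi i}\,\varpi\,\tilde g(\nu)\big|_\Gamma,\qquad (\cE a)(z)=\int_\Gamma e^{\nu z}a=\rO(e^{-\eta_0z}).
\]
An amplitude is \emph{null} if it equals $\varpi\phi$ with $\phi$ holomorphic near $\Omega\cap\{\Re\nu\ge-\kappa_2\}$. Cauchy's theorem then gives $\cE a=\rO(e^{-\kappa z})$ for every $\kappa<\kappa_2$, with all derivatives. The state space is
\[
X=L^1(\Gamma)\times H^{2m-1}_{\kappa_1}.
\]
An element $W=(a,r)$ \emph{represents} the function $w=\chi\cE a+r$, and we always use the corresponding lower case letter for this function. A negligible $w$ is represented by
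\[
\iota w=\big(\ba[\chi w],\ w-\chi\cE\ba[\chi w]\big),
\]
and $\iota:H^{2m-1}_\kappa\to X$ is bounded for $\kappa>\kappa_2$. Multiplication by $\chi$ extends boundedly to $X$ through $\chi W=W-\iota((1-\chi)w)$.

The solutions in Theorem \ref{t:1} will lie in $Y_1$ at each time. Their $Y_1$-norm may grow exponentially, but $\iota w$ stays bounded. The reason is that $X$ also contains the slow modes.

\begin{lemma}\label{l:modes}
The one-form $\mathbf m(\xi')=\iota(\chi_0e^{\nu'z}\varpi(\xi'))$, defined for $\Re\nu'<-\kappa_2$, extends holomorphically to the interior of $\Omega$, with values in the linear maps $\C^n\to X$. It represents $\chi_0e^{\nu'z}\varpi(\xi')$ throughout.
\end{lemma}
\begin{proof}
The amplitude of $\mathbf m(\xi')$ at $\xi\in\Gamma$ is
\begin{equation}\label{e:kernel}
\frac{\widetilde{\chi'}(\nu-\nu')}{2\pi i}\ \frac{\varpi(\xi)\varpi(\xi')}{\nu-\nu'},\qquad\text{where}\quad
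\frac{\varpi(\xi)\varpi(\xi')}{\nu-\nu'}=\frac{1}{\lambda-\lambda'}\,\varpi(\xi)\frac{M(\nu)-M(\nu')}{\nu-\nu'}\varpi(\xi').
\end{equation}
The quotient is therefore holomorphic for $\xi\ne\xi'$, and we use \eqref{e:kernel} to define the amplitude $a$ for all interior $\xi'$. At $\xi=\xi'$ the quotient has a simple pole with residue $\varpi(\xi')$. This is clear where $\partial_\lambda d\ne0$, and follows by continuity elsewhere.

Choose $\kappa\in(\kappa_1,\kappa_2)$ with $\kappa\ne-\Re\nu'$, and apply the residue theorem on $\Omega\cap\{\Re\nu\ge-\kappa\}$. Since $\widetilde{\chi'}(0)=1$, we find $\cE a=e^{\nu'z}\varpi(\xi')+\rO(e^{-\kappa z})$, with derivatives and locally uniformly in $\xi'$. So $r=\chi_0e^{\nu'z}\varpi(\xi')-\chi\cE a$ is locally bounded in $H^{2m-1}_{\kappa_1}$. Being pointwise holomorphic in $\xi'$, it is holomorphic in that space.
\end{proof}

Let $\Re\lambda_0\ge0$, and let $p\in E^\s_{\lambda_0}$ have exponents in $\Re\nu\ge-\kappa_3$. Put $h=(\lambda_0-\cM)(\chi p)\in C_c^\infty$. Laplace inversion shows that $p$ is a sum of residues of $(\lambda_0-\lambda)^{-1}e^{\nu z}\varpi\tilde h$ at points of $\cS^\s$. The same residues of $(\lambda_0-\lambda)^{-1}\mathbf m\tilde h$ give an element of $X$ that represents $\chi_0p$, and we denote it by $\iota(\chi_0p)$. We set
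\[
\cZ_{\lambda_0}=\{\iota(\chi_0p)+\iota y:\ p\text{ as above},\ y\text{ negligible}\}.
\]
For $W\in\cZ_{\lambda_0}$ we still have $a=\ba[\chi w]$, with $\widetilde{\chi w}$ continued meromorphically. Consequently $\pi(\nu)a$ is null whenever $\pi$ is a polynomial with $\pi(\partial_z)p=0$.

Near $\xi_*$ write $\varpi=\mathbf v(\nu)\mathbf v^*(\nu)\,d\nu$, with a column $\mathbf v$ and a row $\mathbf v^*$. Then $\mathbf m\tilde g=\be_\nu\ell_\nu(g)\,d\nu$, where $\be_\nu\in X$ represents $\chi_0e^{\nu z}\mathbf v(\nu)$ and $\ell_\nu(g)=\mathbf v^*(\nu)\tilde g(\nu)$. Let $\be$, $\be'$ and $\ell$ be the values of $\be_\nu$, $\partial_\nu\be_\nu$ and $\ell_\nu$ at $\nu=-\eta_*$. Then
\[
\cZ_0=\cZ_0^-\oplus\C\be',
\]
where $\cZ^-_0$ consists of the strictly outgoing elements and contains $\be$.

\subsection{Semigroup and resolvent estimates}

For $g\in Y_+$, let $\mathbf S(t)g=\iota(\chi_0e^{t\cM}g)$ and $\mathbf R_+(\lambda)=\int_0^\infty e^{-\lambda t}\mathbf S(t)\,dt$.

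\begin{prop}\label{p:free}
There are $k_0,\delta>0$ such that
\begin{equation}\label{e:S}
\mathbf S(t)=\frac1{2\pi}\int_{-k_0}^{k_0}e^{\lambda(\nu)t}\,\be_\nu\ell_\nu\,dk+\mathbf S^{\mathrm r}(t),\qquad \nu=-\eta_*+ik,
\end{equation}
where $\Re\lambda(\nu)\le-\alpha k^2/2$ and, as operators from $Y_+$ to $X$,
\begin{equation}\label{e:Sr}
\|\mathbf S^{\mathrm r}(t)\|\le Ct^{-1+\frac1{2m}}e^{-\delta t},\qquad \|\mathbf S^{\mathrm r}(t)\partial_z\|\le Ct^{-1}e^{-\delta t}.
\end{equation}
The operator $\mathbf R_+$ is holomorphic near $\{\Re\lambda\ge0\}\setminus\{0\}$, and on this set $\mathbf R_+(\lambda)Y_+\subset\cZ_\lambda$. For small $\lambda=\gamma^2$,
\begin{equation}\label{e:Rplus}
\mathbf R_+(\gamma^2)=-\frac{\be_{\nu^-}\ell_{\nu^-}}{\lambda'(\nu^-)}+\mathbf R^{\mathrm{reg}}(\gamma^2),\qquad \nu^-(\gamma)=-\eta_*-\frac{\gamma}{\sqrt\alpha}+\rO(\gamma^2),
\end{equation}
where $\nu^-$ and $\mathbf R^{\mathrm{reg}}$ are holomorphic near $0$, and $\mathbf R^{\mathrm{reg}}(0)Y_+\subset\cZ_0^-$.
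\end{prop}
\begin{proof}
Take a small disc around $\xi_*$ in the coordinate $\nu$. Cover the rest of $\cS^\s\cap\{\Re\nu\ge-\kappa_3\}$ by finitely many coordinate discs whose closures lie inside $\Omega$ and miss $\cS^\un$. Add the left half of the first disc, take the closure, and intersect with $\{\Re\nu\ge-\kappa_3\}$. Call the result $\Omega_1$. Let $\Gamma_1$ be the part of $\partial\Omega_1$ in $\Re\nu>-\kappa_3$, which we may take transverse to the line $\Re\nu=-\kappa_3$. It contains a segment $\nu=-\eta_*+ik$, $|k|\le k_0$. On the rest of $\Gamma_1$ we have $\Re\lambda\le-2\delta$ for some $\delta>0$.

On the line $\Re\nu=-\kappa_3$, let $P(\nu)$ be the spectral projection of $M(\nu)$ onto the eigenvalues with $(\lambda,\nu)\in\Omega_1$. It is bounded and has compact support. Since $\kappa_3>\eta^\un$, all other eigenvalues satisfy $\Re\lambda\le-2\delta$, after decreasing $\delta$. Write $e^{t\cM}g$ as a Laplace integral along this line, and split it with $P$. By Plancherel's theorem and parabolicity, the part $S^{\mathrm f}(t)g$ coming from $I-P$ is such that $\chi_0S^{\mathrm f}(t):Y_+\to Y_1$ obeys \eqref{e:Sr}. In the other part we apply $\iota\chi_0$ under the integral. Lemma \ref{l:modes} and Cauchy's theorem in $X$ then give
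\begin{equation}\label{e:S2}
\mathbf S(t)g=\frac1{2\pi i}\int_{\Gamma_1}e^{\lambda t}\,\mathbf m\,\tilde g+\iota(\chi_0S^{\mathrm f}(t)g).
\end{equation}
This holds first for $g\in C_c^\infty$. It extends to $Y_+$ because $|\tilde g(\nu)|\le C(\Re\nu+\kappa_3)^{-1/2}\|g\|_Y$, which is integrable on $\Gamma_1$. This proves \eqref{e:S} and \eqref{e:Sr}.

Taking the Laplace transform of \eqref{e:S2} at $\lambda_0$ replaces $e^{\lambda t}$ by $(\lambda_0-\lambda)^{-1}$, which gives the holomorphic extension. Now push $\Gamma_1$ through $\Omega_1$ to a line $\Re\nu=-\kappa$, with $\kappa_2<\kappa<\kappa_3$, that avoids the poles. We collect residues at points of $\cS^\s$ over $\lambda_0$, and the remaining integral is $\iota$ of a negligible function. So the range lies in $\cZ_{\lambda_0}$. For small $\lambda_0$, first indent $\Gamma_1$ to the left of $\xi_*$. The residue at $\nu^-$ is the first term in \eqref{e:Rplus}. The rest is holomorphic in $\lambda_0$, and the same argument applies to it at $\lambda_0=0$.
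\end{proof}

\section{A normal form in the leading edge}\label{s:3}

In the frame $z=x-c_*t-\sigma(t)$, equation \eqref{e:pde} reads
\begin{equation}\label{e:frame}
u_t=\cM u+\dot\sigma u_z+N(u).
\end{equation}
We will substitute
\[
u=\Phi(W):=\bar u+w+\chi B(a),
\]
with a polynomial map $B$ constructed below.

\begin{prop}\label{p:nf}
There are $\delta_0>0$ and smooth maps $\cG,\cG_1$ from $X_0=\{W\in X:\|a\|<\delta_0\}$ to $Y$ with the following properties.
\begin{enumerate}[(i)]
\item If $w$ is continuous in time with values in $Y_1$, $\iota w\in X_0$, and
\begin{equation}\label{e:w}
w_t=\cM w+\dot\sigma w_z+\cG(\iota w)+\dot\sigma\cG_1(\iota w),
\end{equation}
then $\Phi(\iota w)$ solves \eqref{e:frame}.
\item For each $W\in X_0\cap\cZ_0$, the map $y\mapsto\Phi(W+\iota y)-\Phi(W)$ is a local diffeomorphism of $Y_1$ at $0$.
\item After replacing $q_*$ by a translate, there is a smooth curve $s\mapsto W^s\in X_0\cap\cZ_0$, for small $|s|$, with $\Phi(W^s)=q_*(\cdot+s)$ and $\cM w^s+\cG(W^s)=0$.
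\item Put $W_*=W^0$ and $\cG'=D\cG(W_*)$. Then $W\mapsto\cG'W-N'(q_*)r$ is compact from $X$ to $Y$.
\end{enumerate}
\end{prop}

Fix $J$ with $J\eta_0>\kappa_5$, and write $N(u)=\sum_{l=2}^JN_l(u,\dots,u)+\rO(|u|^{J+1})$ with symmetric multilinear $N_l$. For $\xi_1,\dots,\xi_j\in\Omega$, write $\lambda_{[j]}$ and $\nu_{[j]}$ for the sums of the coordinates. On the set $\Re\nu_{[j]}\ge-\kappa_5$, define $j$-linear maps on $\C^n$ by $b_1=I$ and
\[
n_j=\sum_{l\ge2}\ \sum_{j_1+\dots+j_l=j}N_l(b_{j_1},\dots,b_{j_l}),\qquad b_j=\big(\lambda_{[j]}-M(\nu_{[j]})\big)^{-1}n_j .
\]
Here $b_{j_1},\dots,b_{j_l}$ are evaluated on consecutive groups of the variables. Partial sums of the $\nu_i$ have larger real part than $\nu_{[j]}$, so \eqref{e:NR2} shows that $b_j$ is well defined and holomorphic.

Let $\theta$ be smooth, with $\theta=1$ on $[-\kappa_4,\infty)$ and $\theta=0$ on $(-\infty,-\kappa_5]$. Set
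\[
B_j(a_1,\dots,a_j)(z)=\int_{\Gamma^j}\theta(\Re\nu_{[j]})\,e^{\nu_{[j]}z}\,b_j\big(a_1(\xi_1),\dots,a_j(\xi_j)\big),\qquad B(a)=\sum_{j=2}^JB_j(a,\dots,a).
\]
Define $\mathcal B(a)$ in the same way, with $n_j$ in place of $b_j$. By construction,
\begin{equation}\label{e:hom}
DB(a)[\lambda a]-\cM B(a)=\mathcal B(a),\qquad DB(a)[\nu a]=\partial_zB(a).
\end{equation}
The second identity is the reason why the drift of the frame creates no slowly decaying error.

\begin{lemma}\label{l:B}
The following estimates hold on $z\ge0$, together with all $z$-derivatives.
\begin{enumerate}[(a)]
\item $N(\cE a+B(a))-\mathcal B(a)=\rO(e^{-\kappa_4z})$, locally uniformly in $a$. The same is true of its derivatives in $a$.
\item If one argument is null, say $a_1=\varpi\phi$, then $|B_j(a_1,\dots,a_j)|\le Ce^{-\kappa_4z}\sup|\phi|\prod_{i>1}\|a_i\|$.
\item Let $a_i$ be the amplitude of $\iota(\chi_0p_i)+\iota y_i\in\cZ_{\lambda_i}$. Then $B_j(a_1,\dots,a_j)$ is an exponential polynomial up to $\rO(e^{-\kappa z})$, for any $\kappa<\kappa_4$. Its exponents are sums $\nu_1+\dots+\nu_j$ with $\nu_i$ an exponent of $p_i$.
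\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Taylor remainder of $N$, and all products of more than $J$ amplitudes, are $\rO(e^{-J\eta_0z})$. The other products are integrals over $\Gamma^j$ that differ from those in $\mathcal B$ only in their cutoff factors. All cutoffs equal $1$ where $\Re\nu_{[j]}\ge-\kappa_4$. So the difference is an integral over $\Re\nu_{[j]}\le-\kappa_4$.

(b) Fix $\xi_2,\dots,\xi_j$. As a function of $\xi_1\in\Omega$, the cutoff vanishes unless $\Re\nu_1\ge-\kappa_5+\eta_0>-\kappa_2$. Stokes' theorem turns the integral over $\Gamma$ into one over $\Omega$. All factors except the cutoff are holomorphic, so the new integrand is supported where $\Re\nu_{[j]}\le-\kappa_4$. The argument is unchanged if $b_j$ is multiplied by a polynomial.

(c) Choose polynomials $\pi_i$ with $\pi_i(\partial_z)p_i=0$ whose roots are the exponents of $p_i$. Then $\pi_i(\nu)a_i$ is null. Let $\Pi$ be a polynomial whose roots are the sums in the statement. If their multiplicities are high enough, the Nullstellensatz gives
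\[
\Pi(\nu_{[j]})=\sum_ic_i(\nu_1,\dots,\nu_j)\,\pi_i(\nu_i)
\]
with polynomials $c_i$. By (b), $\Pi(\partial_z)B_j=\rO(e^{-\kappa_4z})$. Solving this constant coefficient equation gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nf}]
Write $\cM_\sigma=\cM+\dot\sigma\partial_z$. For $W\in X$ and $G\in Y$, define
\begin{equation}\label{e:dots}
\dot w=\cM_\sigma w+G,\qquad \dot a=(\lambda+\dot\sigma\nu)a+\ba\big[\chi G-[\cM_\sigma,\chi]w\big].
\end{equation}
If $W=\iota w$ and $w_t=\dot w$, then $a_t=\dot a$, because $\varpi M(\nu)=\lambda\varpi$. For the same reason,
\begin{equation}\label{e:eig}
W\in\cZ_{\lambda_0},\quad\dot\sigma=0,\quad \dot w=\lambda_0w\qquad\Longrightarrow\qquad\dot a=\lambda_0a .
\end{equation}
From \eqref{e:hom} we obtain the identity
\begin{equation}\label{e:conj}
\dot w+\chi DB(a)\dot a-\cM_\sigma\Phi(W)-N(\Phi(W))=(I+\Theta(a))G-\mathcal F(W)-\dot\sigma\mathcal F_1(W),
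\end{equation}
where $\Theta(a)G=\chi DB(a)\ba[\chi G]$ and
\begin{align*}
\mathcal F(W)&=\cM\bar u+N(\Phi(W))-\chi\mathcal B(a)+[\cM,\chi]B(a)+\chi DB(a)\,\ba\big[[\cM,\chi]w\big],\\
\mathcal F_1(W)&=\bar u'+\chi'B(a)+\chi DB(a)\,\ba[\chi'w].
\end{align*}

These maps take values in $Y$ and are smooth. On $z\le-2$ we have $\mathcal F=f(u_-+w)-f'(0)w$. On $z\ge1$ we have $\Phi=\cE a+B(a)+r$, and we apply Lemma \ref{l:B}(a) and (b). The terms of $N(\Phi)$ that contain $r$ gain a factor $e^{-\eta_0z}$, and $\kappa_1+\eta_0>\kappa_4$.

By Lemma \ref{l:B}(b), $\Theta(a)$ maps $Y$ into every $H^k_\kappa$ with $\kappa<\kappa_4$, with norm $\rO(\|a\|)$. Choose $\delta_0$ so that $\|\Theta(a)\|\le\frac12$ on $Y$ and on $Y_1$, and set
\[
\cG=(I+\Theta)^{-1}\mathcal F,\qquad \cG_1=(I+\Theta)^{-1}\mathcal F_1 .
\]
Then (i) follows from \eqref{e:conj}. The map in (ii) is smooth on $Y_1$ by Lemma \ref{l:B}(b), and its derivative is $I+\Theta(a)$. This proves (ii).

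For (iii), write $q_*=p+e+\rO(e^{-\kappa_5z})$, where all exponents have real part at least $-\eta^\un$. The expansion may be differentiated, since $q_*$ solves an ordinary differential equation. Let $a^\circ$ be the amplitude of $\iota(\chi_0p)$, and fix $\kappa\in(\kappa_3,\kappa_4)$. By Lemma \ref{l:B}(c), $B(a^\circ)=e^\circ+\rO(e^{-\kappa z})$. The exponents of $e^\circ$, like those of $e$, are sums of at least two stable roots and have real part at least $-\eta^\un$. Since $\lambda a^\circ$ is null, \eqref{e:hom} and Lemma \ref{l:B} give
\[
\cM(p+B(a^\circ))+N(p+B(a^\circ))=\rO(e^{-\kappa z}).
\]
Subtract the equation for $q_*$. If $e\ne e^\circ$, then $\cM$ annihilates the most slowly decaying terms of $e-e^\circ$, which contradicts \eqref{e:NR}. Hence $e=e^\circ$ and
\[
y^\circ:=q_*-\bar u-\chi_0p-\chi B(a^\circ)\in H^{2m}_{\kappa_3}.
\]

Now replace $q_*$ by $q_*(\cdot+s)$ and let $s\to\infty$. Then $p\to0$ in a finite-dimensional space, on which $a^\circ$ and $B(a^\circ)-e^\circ$ are polynomial maps vanishing at $0$. So $a^\circ\to0$, and $\chi y^\circ\to0$ in $Y$. For large $s$, the equation
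\[
y=\chi\big[B(a^\circ)-B\big(a^\circ+\ba[\chi(y^\circ+y)]\big)\big]
\]
is a contraction near $0$ in $Y$, by Lemma \ref{l:B}(b). Its solution lies in $H^{2m}_{\kappa_3}$ and depends smoothly on $s$. The element $W^s=\iota(\chi_0p+y^\circ+y)$ lies in $X_0\cap\cZ_0$ and satisfies $\Phi(W^s)=q_*(\cdot+s)$. Take $\dot\sigma=0$ and $G=-\cM w^s$. By \eqref{e:eig} the left side of \eqref{e:conj} vanishes, so $G=\cG(W^s)$. Shifting the origin of $s$ gives (iii).

Finally, differentiate the formula for $\cG$. Every term of $\cG'W-N'(q_*)r$ is supported in $z\ge0$ and is bounded by $C\|W\|$ in $H^1_\kappa$, for $\kappa_3<\kappa<\kappa_4$. This proves (iv).
\end{proof}

\section{Full resolvent and semigroup estimates}\label{s:4}

For $W\in X$, write $\cL W=\cM w+\cG'W$. For $w\in H^{2m}_{\kappa_3}$, write $\cL w=\cL\iota w$. Since $\cG'\iota:Y_1\to Y$ is bounded, $\cL$ is a lower order perturbation of $\cM$. It is therefore sectorial on $Y$, and $\|(\lambda-\cL)^{-1}\|_{Y\to Y_1}\le C|\lambda|^{-1/(2m)}$ for large $\lambda$ in a sector containing the right half plane. Let $\Psi=\partial_sW^s|_{s=0}$. Then
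\[
\Psi\in\cZ_0,\qquad\cL\Psi=0,\qquad D\Phi(W_*)\Psi=q_*'.
\]

\begin{prop}\label{p:Q}
The operators $Q(t)=\iota e^{t\cL}:Y\to X$ have the following properties.
\begin{enumerate}[(i)]
\item $\|Q(t)\|\le Ct^{-1+\frac1{2m}}$ for $t\le1$, and $Q(t)=t^{-3/2}Q_\infty+\rO(t^{-5/2})$ for $t\ge1$.
\item $\cR_0=\int_0^\infty Q(t)\,dt$ is the inverse of $-\cL:\{W\in\cZ_0^-:\cL W\in Y\}\to Y$.
\item The kernel of $\cL$ in $\cZ_0$ and the range of $Q_\infty$ both equal $\C\Psi$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{l:inj}
If $\Re\lambda_0\ge0$ and $\lambda_0\ne0$, then $\lambda_0-\cL$ is injective on $\cZ_{\lambda_0}$. Also, $\cL$ is injective on $\cZ_0^-$.
\end{lemma}
\begin{proof}
Let $W=\iota(\chi_0p)+\iota y$ satisfy $\cL W=\lambda_0w$, and put $v=w+\chi DB(a_*)a$. We may assume that the exponents of $p$ have real part at least $-\kappa_2$. Differentiate \eqref{e:conj}, with $\dot\sigma=0$ and $G=\cG$, at $W_*$ in the direction $W$. Since $\dot a=0$ at $W_*$, \eqref{e:eig} gives $\mathcal Av=\lambda_0v$. The function $v$ is bounded at $-\infty$. By Lemma \ref{l:B}(c) it is outgoing, and strictly so if $W\in\cZ_0^-$. Hypothesis \ref{h:5} gives $v=0$.

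Every exponent of $DB(a_*)a$ has real part at least $\eta^\s$ below that of some exponent of $p$. So the most slowly decaying terms of $p$ cannot cancel in $v$, and $p=0$. Then $a=\ba[\chi w]$ is null, $w=-\chi DB(a_*)a$ lies in $Y$, and $(I+\Theta(a_*))w=0$. Hence $W=0$.
\end{proof}

We will use the bounded operator
\[
\cH:X\to Y,\qquad \cH W=\cG'(\chi W)+[\cM,\chi]w .
\]

\begin{proof}[Proof of Proposition \ref{p:Q}]
We first continue $\cR(\gamma)=\iota(\gamma^2-\cL)^{-1}$ from large $\gamma$. Let $\cM_-=\cM+f'(u_-)-f'(0)$. By Hypothesis \ref{h:3}, $R_-(\lambda)=(\lambda-\cM_-)^{-1}:L^2\to H^{2m}$ is holomorphic near $\Re\lambda\ge0$. With $\chi_1=1-\chi(\cdot-1)$ and $\lambda=\gamma^2$, set
\[
\mathcal Q(\gamma)g=\chi\mathbf R_+(\lambda)(\mathbf 1_{z>1}g)+\iota\big(\chi_1R_-(\lambda)(\mathbf 1_{z<1}g)\big).
\]
Then $(\lambda-\cL)\mathcal Q=I-K$, where
\[
K(\gamma)g=\cH\mathbf R_+(\mathbf 1_{z>1}g)+\big((\cL-\cM_-)\chi_1+[\cM,\chi_1]\big)R_-(\mathbf 1_{z<1}g).
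\]
By Proposition \ref{p:free}, $\mathcal Q$ and $K$ are meromorphic on a connected neighborhood of the sector $|\arg\gamma|\le\pi/4$. The only possible pole is at $0$, where it is simple and of rank at most one.

For large real $\gamma$ we have $\|K\|<1$. For such $\gamma$, $K$ is also compact on $Y$. This follows from Proposition \ref{p:nf}(iv), because the resolvents gain $2m$ derivatives, $N'(q_*)=\rO(e^{-\eta_0z})$ at $+\infty$, and $N'(q_*)\to f'(u_-)-f'(0)$ at $-\infty$. Compactness persists under analytic continuation.

The meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS} states that if $K$ is meromorphic on a connected open set, has compact values and finite rank principal parts, and $I-K$ is invertible at one point, then $(I-K)^{-1}$ is meromorphic. So $\cR=\mathcal Q(I-K)^{-1}$ is meromorphic.

For large $\gamma$, and hence for all $\gamma$, the element $W=\cR(\gamma)g$ satisfies $(\lambda-\cL)W=g$ and
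\begin{equation}\label{e:struct}
W=\iota((1-\chi)w)+\mathbf R_+(\lambda)h,\qquad h=\chi(g+\cG'W)-[\cM,\chi]w .
\end{equation}
Suppose that $g=g(\gamma)$ and $W(\gamma)$ are holomorphic at a point $\gamma_0$ of the sector. If $\gamma_0\ne0$, then \eqref{e:struct} shows that $W(\gamma_0)\in\cZ_{\gamma_0^2}$. If $\gamma_0=0$, then \eqref{e:Rplus} gives
\begin{equation}\label{e:struct0}
W(\gamma)=c(\gamma)\,\be_{\nu^-(\gamma)}+\mathbf R^{\mathrm{reg}}(\gamma^2)h(\gamma)+\iota((1-\chi)w(\gamma)).
\end{equation}
The scalar $c$ is holomorphic because all other terms are. It follows that
\[
W(0)\in\cZ_0^-,\qquad \partial_\gamma W(0)\in-\alpha^{-1/2}c(0)\be'+\cZ_0^- .
\]

Suppose $\cR$ had a pole of order $l$ at $\gamma_0$. Applying the above to $(\gamma-\gamma_0)^lg$, for a suitable $g$, would give a nonzero element of the kernel, contradicting Lemma \ref{l:inj}. So $\cR$ is holomorphic near the whole sector. Write $\cR=\cR_0+\gamma\cR_1+\rO(\gamma^2)$.

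We have $\cR_0g\in\cZ_0^-$ and $-\cL\cR_0g=g$, so $\cR_0$ is the inverse in (ii) by Lemma \ref{l:inj}. Also $\cR_1g\in\cZ_0$ and $\cL\cR_1g=0$. The kernel of $\cL$ in $\cZ_0$ is $\C\Psi$, since $\cZ_0^-$ has codimension one. For $g=-\cL\be$ we get $\cR_0g=\be$, so $c(0)=1$ in \eqref{e:struct0}. Hence $\cR_1\ne0$.

Finally, deform the contour in $Q(t)=\frac1{2\pi i}\int e^{\lambda t}\cR(\sqrt\lambda)\,d\lambda$ into a half plane $\Re\lambda\le-\delta'<0$, except for the two sides of the cut $[-\delta',0]$. The jump across the cut is $2\gamma\cR_1+\rO(\gamma^3)$. This gives (i) for $t\ge1$, with $Q_\infty=-\cR_1/(2\sqrt\pi)$. The bound for $t\le1$ follows from sectoriality. Since $Q$ is integrable, $\int_0^\infty Q\,dt=\cR_0$.
\end{proof}

Write $\|F\|_*=\sup_{t\ge0}\jp t^{3/2}\|F(t)\|$ and $(Q*F)(t)=\int_0^tQ(t-s)F(s)\,ds$. Splitting this integral at $t/2$, we obtain from Proposition \ref{p:Q}(i)
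\begin{equation}\label{e:conv}
\|Q*F\|_*\le C\|F\|_*,\qquad \lim_{t\to\infty}t^{3/2}(Q*F)=\cR_0\lim_{t\to\infty}t^{3/2}F+Q_\infty\int_0^\infty F\,dt,
\end{equation}
the second statement holding whenever the limit on the right exists.

\section{Linear estimates in the delayed frame}\label{s:5}

From now on,
\[
\sigma(t)=-\frac3{2\eta_*}\log\Big(1+\frac tT\Big).
\]

\begin{prop}\label{p:drift}
Fix $T$ sufficiently large. For $F\in L^\infty(\R_+,Y)$, let $w$ solve
\begin{equation}\label{e:lin}
w_t=\cL w+\dot\sigma w_z+F,\qquad w(0)=0 .
\end{equation}
\begin{enumerate}[(i)]
\item We have $\sup_t\|\iota w(t)\|\le C\|F\|_{L^\infty}$.
\item If $F(t)\to F_\infty$, then $\iota w(t)\to\cR_0F_\infty+\beta\Psi$ for some scalar $\beta$.
\item There is a real $F^\flat$, supported in $[0,1]$, for which $\iota w(t)\to\Psi$.
\end{enumerate}
\end{prop}

We multiply $w$ and $F$ by $e^{\eta_*\sigma}=(1+t/T)^{-3/2}$ and keep their names. With $\partial_*=\partial_z+\eta_*$, the equation becomes
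\[
w_t=\cL w+\dot\sigma\partial_*w+F .
\]
In the rest of this section, constants are independent of $T$. Let $W=\iota w$. The function $U=\chi w$ solves $U_t=\cM U+\dot\sigma\partial_*U+h$, where
\[
h=\chi(\cG'W+F)-[\cM+\dot\sigma\partial_z,\chi]w\in Y_+,\qquad\|h\|\le C(\|W\|+\|F\|).
\]
Write $\tau=t-s$, $\Delta=\sigma(t)-\sigma(s)\le0$ and $\mathcal T_\Delta g=e^{\eta_*\Delta}g(\cdot+\Delta)$. The operator $\mathcal T_\Delta$ preserves $Y_+$, and
\begin{equation}\label{e:U}
\chi W(t)=\int_0^t\mathbf S(\tau)\mathcal T_\Delta h(s)\,ds .
\end{equation}
The effect of the drift is
\[
D(t)=\int_0^te^{\tau\cM}(\mathcal T_\Delta-I)h(s)\,ds,\qquad\mathbf D=\iota(\chi_0D).
\]
It satisfies $D_t=\cM D+\dot\sigma\partial_*U$. Duhamel's formula for $w-\chi D$ therefore gives
\begin{equation}\label{e:duh}
W=\chi\mathbf D+Q*(\cH\mathbf D+F+F_1),\qquad F_1=\dot\sigma\big(\partial_*w-\chi\partial_*(\chi w)\big).
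\end{equation}
The term $F_1$ is supported in $z\le1$, so $\|F_1\|\le C(t+T)^{-1}\|W\|$.

\begin{lemma}\label{l:D}
Let $\mathsf N(t)=\sup_{s\le t}\jp s^{3/2}(\|W(s)\|+\|h(s)\|)$. Then $\mathbf D=\beta_0\be+\beta_1\be'+\mathbf D_2$, where
\[
\beta_1(t)=c_1\jp t^{-3/2}\int_0^t\sigma(s)\ell(h(s))\,ds
\]
for a constant $c_1$, and
\[
\jp t^{5/4}|\beta_0|+\jp t^{9/4}|\dot\beta_0|+\jp t^{3/2}|\beta_1|+\jp t^{7/4}\|\mathbf D_2\|\le CT^{-1/4}\mathsf N(t).
\]
\end{lemma}
\begin{proof}
We normalize $\mathsf N(t)=1$ and write $\Lambda=|\sigma(t)|$. We will use
\begin{equation}\label{e:Delta}
|\Delta|\le\min\Big\{\Lambda,\frac{C\tau}{s+T}\Big\},\qquad\Lambda\jp\Lambda\le C\Big(\frac tT\Big)^{1/4},\qquad|\dot\sigma(t)|\jp\Lambda\le CT^{-1/4}\jp t^{-3/4}.
\end{equation}
The last two inequalities already give the bound on $\beta_1$.

Since $\partial_\Delta\mathcal T_\Delta=\partial_*\mathcal T_\Delta$, \eqref{e:Sr} gives, for large $T$,
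\[
\|\mathbf S^{\mathrm r}(\tau)(\mathcal T_\Delta-I)\|\le C|\Delta|\,\tau^{-1}e^{-\delta\tau+\kappa_3|\Delta|}\le C(s+T)^{-1}e^{-\delta\tau/2}.
\]
This part of $\mathbf D$ is $\rO((t+T)^{-1}\jp t^{-3/2})$, and we put it in $\mathbf D_2$. The integral in \eqref{e:S} contributes the kernel
\[
\mathcal J(\tau,\Delta)=\frac1{2\pi}\int_{-k_0}^{k_0}e^{\lambda(\nu)\tau}(e^{ik\Delta}-1)\,\be_\nu\ell_\nu\,dk .
\]
We have $\int|k|^l|e^{\lambda\tau}|\,dk\le C\jp\tau^{-(l+1)/2}$. For odd $l$, the integral of $k^le^{\lambda\tau}$ against a smooth function gains a further factor $\jp\tau^{-1/2}$, by symmetrization in $k$. Insert $\be_\nu=\be+ik\be'+\rO(k^2)$ and $e^{ik\Delta}-1=ik\Delta+\rO(k^2\Delta^2)$. We find
\begin{equation}\label{e:J}
\mathcal J=\be\,j(\tau,\Delta)-c_1\Delta\jp\tau^{-3/2}\be'\ell+\rO\big(|\Delta|\jp\Delta\jp\tau^{-2}\big).
\end{equation}
Here $j=\frac1{2\pi}\int e^{\lambda\tau}(e^{ik\Delta}-1)\ell_\nu\,dk$ satisfies
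\begin{equation}\label{e:j}
\|j\|+\jp\tau\|\partial_\tau j\|\le C|\Delta|\jp\Delta\jp\tau^{-3/2},\qquad\|\partial_\Delta j\|\le C\jp\Delta\jp\tau^{-3/2}.
\end{equation}

Let $\varphi$ be smooth, with $\varphi=1$ on $[0,\frac14]$ and $\varphi=0$ on $[\frac12,\infty)$. For $s\ge t/4$ we have $|\Delta|\le C\tau/(t+T)\le C$, so $\|\mathcal J\|\le C(t+T)^{-1}\jp\tau^{-1/2}$. Hence
\[
\int_0^t(1-\varphi(s/t))\,\mathcal Jh\,ds=\rO\big((t+T)^{-1}\jp t^{-1}\big),
\]
which we put in $\mathbf D_2$.

In the remaining integral $\tau\ge t/2$, and we use \eqref{e:J}. Define
\[
\beta_0(t)=\int_0^t\varphi(s/t)\,j(\tau,\Delta)h(s)\,ds .
\]
Its bounds follow from \eqref{e:Delta} and \eqref{e:j}. The error term in \eqref{e:J} contributes $\rO(\Lambda\jp\Lambda\jp t^{-2})$. In the middle term we use $\jp\tau^{-3/2}=\jp t^{-3/2}+\rO(s\jp t^{-5/2})$ and $\Delta=\sigma(t)-\sigma(s)$. Its contribution is
\[
\Big(\beta_1(t)-c_1\jp t^{-3/2}\sigma(t)\mu(t)+\rO(\Lambda\jp t^{-2})\Big)\be',\qquad\mu(t)=\int_0^t\varphi(s/t)\,\ell(h(s))\,ds .
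\]

It remains to show that the mass $\mu$ is small. By \eqref{e:S}, for some $c_0\ne0$,
\[
\mathbf S(\tau)\mathcal T_\Delta=c_0\jp\tau^{-1/2}\be\ell+\rO(\jp\Delta\jp\tau^{-1})+\mathbf S^{\mathrm r}(\tau)\mathcal T_\Delta .
\]
Insert this in \eqref{e:U} and split the integral with $\varphi$ as before. We get
\[
\chi W(t)=c_0\jp t^{-1/2}\mu(t)\,\be+\rO(\jp\Lambda\jp t^{-1}).
\]
The left side is $\rO(\jp t^{-3/2})$, so $|\mu(t)|\le C\jp\Lambda\jp t^{-1/2}$. All leftover terms are thus $\rO(\Lambda\jp\Lambda\jp t^{-2})=\rO(T^{-1/4}\jp t^{-7/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:drift}]
The term $\beta_0\be$ decays too slowly for \eqref{e:conv}, but it cancels in \eqref{e:duh}. Indeed, $\cH\be=\cL(\chi\be)$ and $\chi\be\in\cZ_0^-$, so $\chi\be=-\int_0^\infty Q(\tau)\cH\be\,d\tau$ by Proposition \ref{p:Q}(ii). The contribution of $\beta_0$ to \eqref{e:duh} is therefore
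\[
\int_0^{t/2}\big(\beta_0(t-\tau)-\beta_0(t)\big)Q(\tau)\cH\be\,d\tau-\beta_0(t)\int_{t/2}^\infty Q(\tau)\cH\be\,d\tau+\int_0^{t/2}\beta_0(s)Q(t-s)\cH\be\,ds .
\]
The first two terms are $\rO(T^{-1/4}\mathsf N\jp t^{-7/4})$, and the third is $\rO(T^{-1/4}\mathsf N\jp t^{-3/2})$. The other terms in \eqref{e:duh} are covered by \eqref{e:conv} and Lemma \ref{l:D}. Hence
\[
\mathsf N(t)\le C\|F\|_*+CT^{-1/4}\mathsf N(t).
\]
Since $\mathsf N(t)$ is finite, we get $\|W\|_*\le C\|F\|_*$ for large $T$.

Now suppose that $t^{3/2}F$ converges. Then $t^{3/2}\beta_1$ has a limit $\beta_{1,\infty}$, and \eqref{e:conv} gives
\begin{align*}
\lim t^{3/2}W={}&\cR_0\lim t^{3/2}F+Q_\infty\int_0^\infty F\,dt\\
&+Q_\infty\int_0^\infty(\cH\mathbf D+F_1)\,dt+\beta_{1,\infty}\big(\chi\be'+\cR_0\cH\be'\big).
\end{align*}
Since $\cH\be'=\cL(\chi\be')$, the last bracket lies in the kernel of $\cL$ in $\cZ_0$. So the second line is a multiple of $\Psi$, of size $\rO(T^{-1/4}\|F\|_*)$. Choose a real $g$ with $Q_\infty g\ne0$. For $F=\mathbf 1_{[0,1]}(t)g$ and large $T$, the limit is a nonzero real multiple of $\Psi$. Fixing $T$ and undoing the rescaling gives (i)--(iii).
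\end{proof}

\section{Nonlinear selection and stability -- proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:6}

Let $F_*=-\cL W_*=\cG(W_*)-\cG'W_*\in Y$. We write
\[
\cG(W)=\cG'W+F_*+\cG_2(W-W_*),
\]
where $\cG_2$ is smooth and vanishes to second order at $0$.

\begin{proof}[Proof of Theorem \ref{t:1}]
\emph{Step 1: a steep approximation of the front.} The element $W_*-\cR_0F_*$ lies in the kernel of $\cL$ in $\cZ_0$, so it is a real multiple of $\Psi$. By Proposition \ref{p:drift}, there is a real $\beta$ such that the solution $w^\circ$ of \eqref{e:lin} with $F=F_*+\beta F^\flat$ satisfies
\[
w^\circ(t)\in Y_1\ \text{ for all }t,\qquad\iota w^\circ(t)\to W_* .
\]
Given a small $\rho>0$, choose $t_1>1$ such that $\|\iota w^\circ(t)-W_*\|+|\dot\sigma(t)|\le\rho$ for $t\ge t_1$.

\emph{Step 2: the nonlinear equation.} Let $y_1\in Y_1$ with $\|y_1\|\le\rho$. Put $y^\sharp(t)=\zeta(t-t_1)e^{(t-t_1)\cM}y_1$, where $\zeta\in C_c^\infty$ and $\zeta(0)=1$. On $t\ge t_1$, the function $F^\sharp=(\partial_t-\cL-\dot\sigma\partial_z)y^\sharp$ is continuous in $Y$, has compact support in time, and is $\rO(\rho)$.

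For $F$ defined on $[t_1,\infty)$ and extended by zero, let $y[F]$ be the solution of \eqref{e:lin}. Then $w=w^\circ+y^\sharp+y[F]$ solves \eqref{e:w} for $t\ge t_1$ provided that
\begin{equation}\label{e:fix}
F=\cG_2(\iota w-W_*)+\dot\sigma\cG_1(\iota w)-F^\sharp .
\end{equation}
Consider the Banach space of continuous functions $F:[t_1,\infty)\to Y$ that have a limit at infinity, with the supremum norm. By Proposition \ref{p:drift}(i) and (ii), the right side of \eqref{e:fix} maps a ball of radius $C\rho$ in this space to itself, with Lipschitz constant $\rO(\rho)$. For small $\rho$ we obtain a global solution of \eqref{e:w} with $w(t_1)=w^\circ(t_1)+y_1$. Moreover, $\iota w(t)\to W_*+V$, where
\begin{equation}\label{e:V}
V=\cR_0\cG_2(V)+\beta'\Psi,\qquad\|V\|+|\beta'|\le C\rho .
\end{equation}

\emph{Step 3: the limit is a translate of the front.} For each small $\beta'$, equation \eqref{e:V} has only one small solution, by contraction. By Proposition \ref{p:nf}(iii), $V^s=W^s-W_*\in\cZ_0$ satisfies $-\cL V^s=\cG_2(V^s)$. So Proposition \ref{p:Q} shows that $V^s$ solves \eqref{e:V} with some $\beta'(s)$. This function is continuous, and $\beta'(s)=s+\rO(s^2)$, so it takes every small value. Hence $W_*+V=W^s$ for some $s$.

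\emph{Step 4: conclusion.} By Proposition \ref{p:nf}(i), $\Phi(\iota w(t))$ solves \eqref{e:frame} for $t\ge t_1$. It converges to $q_*(\cdot+s)$ in $\bar u+H^{2m-1}$. By Proposition \ref{p:nf}(ii), the data $\Phi(\iota(w^\circ(t_1)+y_1))$ cover a nonempty open subset $\mathcal U$ of $\bar u+Y_1$. We take $t_1$ as the initial time and note that
\[
\sigma(t+t_1)-\sigma(t_1)+\frac3{2\eta_*}\log t
\]
converges. This gives the asserted limit. The last claim holds because $C_c^\infty$ is dense in $Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Here we take $\sigma=0$. By Proposition \ref{p:nf}(ii), $q_*+v_0=\Phi(W_*+\iota y_0)$ with $\|y_0\|_{Y_1}\le C\|v_0\|_{Y_1}$. Since $\dot w=0$ and $\dot a=0$ at $W_*$, the identity \eqref{e:conj} shows that $\Phi(W_*+\iota y)$ solves \eqref{e:frame} if $y_t=\cL y+\cG_2(\iota y)$. For $V=\iota y$, this reads
\[
V=Q(t)y_0+Q*\cG_2(V).
\]
By Proposition \ref{p:Q} and \eqref{e:conv}, this is a contraction in the norm $\|\cdot\|_*$, and $\|V\|_*\le C\|y_0\|_{Y_1}$. Since $\cG_2(V)=\rO(t^{-3})$, we get
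\[
t^{3/2}V\to Q_\infty\Big(y_0+\int_0^\infty\cG_2(V)\,dt\Big)=\alpha_*\Psi .
\]
Applying $\Phi$ and using $D\Phi(W_*)\Psi=q_*'$ finishes the proof.
\end{proof}

\section{Examples and discussion}\label{s:7}

We use two classical facts about the critical front $q$ of $u_t=u_{xx}+u-u^l$, $l=2,3$; see \cite{Sattinger,Gallay}. First, $q>0$ and $q(z)\sim cze^{-z}$ with $c>0$. Second, for $\Re\lambda\ge0$, the linearized eigenvalue equation has no nonzero solution that is bounded at $-\infty$ and $\rO(e^{-z})$ at $+\infty$.

\medskip
\noindent\textbf{Competing stationary and oscillatory instabilities.} For $u\in\R$ and $A\in\C\simeq\R^2$, consider
\begin{equation}\label{e:ex1}
\begin{aligned}
u_t&=u_{xx}+u-u^2+\epsilon g_1(u,A),\\
A_t&=DA_{xx}+(\mu+i\omega)A-buA+\epsilon g_2(u,A).
\end{aligned}
\end{equation}
The functions $g_1,g_2$ are smooth and vanish at the origin, but are otherwise arbitrary. The oscillatory mode spreads more slowly than the KPP mode, but it requires a steeper weight.

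\begin{prop}
Let $2<\mu<b$ and $0<D<1/\mu$. For $\omega$ sufficiently large, and then $|\epsilon|$ sufficiently small, \eqref{e:ex1} satisfies Hypotheses \ref{h:1}--\ref{h:5} for a front near $(q,0)$. At $\epsilon=0$ we have $\eta^\s=1$ and $\eta^\un>\mu/2$. In particular, no stabilizing weight exists for small $\epsilon$.
\end{prop}
\begin{proof}
First let $\epsilon=0$ and $c_*=2$. The roots are
\[
-1\pm\sqrt\lambda\qquad\text{and}\qquad D^{-1}\Big(-1\pm\sqrt{1-D\mu+D(\lambda+i\varsigma\omega)}\Big),\quad\varsigma\in\{1,-1\},
\]
and the stable ones are those with the minus sign. Thus $\eta^\s=1$ and $\eta^\un=\mu/(1+\sqrt{1-D\mu})$. The stable roots of the $A$-equation have real part below $-1/D<-\eta^\un$. Its unstable roots have positive real part unless $\lambda$ is within a bounded distance of $\pm i\omega$. For such $\lambda$, the stable KPP root has real part below $-\eta^\un$, because $\omega$ is large. So for each $\lambda\ne0$ with $\Re\lambda\ge0$, a vertical line separates the stable from the unstable roots. This gives Hypothesis \ref{h:1}.

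The set in Hypothesis \ref{h:2} consists of KPP roots $\nu=-1-\gamma$ with $|\arg\gamma|\le\pi/4$, in a bounded region independent of $\omega$. For large $\omega$, neither these points nor the relevant sums lie on the branches of the $A$-equation. On the KPP branch,
\[
\Re\Big[(\nu_{[j]}+1)^2-\sum_i(\nu_i+1)^2\Big]=2\sum_{i<l}\Re(\nu_i\nu_l)-(j-1)\ge(j-1)^2>0,
\]
since $\Re(\nu_i\nu_l)\ge1$. So Hypothesis \ref{h:2} holds. Hypothesis \ref{h:3} holds since $b>\mu$, and Hypothesis \ref{h:4} holds for $(q,0)$.

For Hypothesis \ref{h:5} we use Section \ref{s:rem}. The linearization is diagonal, and its first component is the KPP linearization. In the weight $e^{z/D}$, the second becomes $D\partial_z^2+\mu-D^{-1}-bq\pm i\omega$. Its spectrum lies in $\Re\lambda\le\mu-D^{-1}<0$.

Now let $\epsilon$ be small. The double root persists and can be kept at $\lambda=0$ by adjusting $c_*$. Hypotheses \ref{h:1}--\ref{h:3} then persist by compactness and continuity of roots. In $H^0_{1/2}$, the linearization at $(q,0)$ is onto with kernel spanned by $(q',0)$. So the implicit function theorem gives a nearby front of speed $c_*$. It is outgoing, because all decaying roots at $\lambda=0$ belong to $\cS^\s$.

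For $\lambda$ outside a small disc around $0$, Hypothesis \ref{h:5} follows from invertibility of $\mathcal A-\lambda$ in a separating weight. This persists, by compactness for bounded $\lambda$ and by sectoriality for large $\lambda$. Inside the disc, all roots except the critical pair stay away from $\Re\nu=-\eta_*$. By the gap lemma \cite{GZ}, outgoing eigenfunctions there are detected by an Evans function that is continuous in $(\sqrt\lambda,\epsilon)$. It is nonzero at the origin, by the second fact above.
\end{proof}

Taking $\mu$ large makes the order of the normal form as high as we like.

\medskip
\noindent\textbf{An exact threshold.} For $D,b>0$ and smooth $g_1,g_2$, consider
\begin{equation}\label{e:ex2}
u_t=u_{xx}+u-u^3+v^2g_1(u,v),\qquad v_t=Dv_{xx}-bv+v^2g_2(u,v).
\end{equation}
This family contains the closing example of \cite{AS1}. A stabilizing weight exists only for $D\le2+b$. The acceleration in part (ii) below is the mechanism of \cite{FHS}, and we include a proof adapted to open sets of data.

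\begin{prop}
\begin{enumerate}[(i)]
\item If $D<4+4b$, then Theorems \ref{t:1} and \ref{t:2} apply to the front $(q,0)$, with $\eta^\un=1$.
\item If $D>4+4b$, $g_1=1$ and $g_2=0$, then Hypotheses \ref{h:1}, \ref{h:3}, \ref{h:4} and \ref{h:5} need not be checked to see that selection fails: for every $\kappa>1$, the data in $\bar u+H^1_\kappa$ that converge to $(q,0)$ with speed $2$ have empty interior.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We treat $M$ as two blocks. The roots of the second block are $D^{-1}(-1\pm\sqrt{1+D(b+\lambda)})$, and the unstable one has positive real part. Hence $\eta^\un=1$ and $\eta^\s=\min\{1,D^{-1}(1+\sqrt{1+Db})\}$. So $2\eta^\s>1$ exactly when $D<4+4b$, and Hypotheses \ref{h:1}--\ref{h:4} follow.

The linearization is diagonal. The second component of a solution that is bounded at $-\infty$ is a multiple of the growing mode, so it vanishes if the solution is outgoing. In \eqref{e:out}, the term $e$ is $\rO(e^{-z})$ because $2\eta^\s>1$. So the first component is $\rO(e^{-z})$ and vanishes too.

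(ii) The condition $\int e^{x/2}v_0\,dx\ne0$ holds on a dense set of data. Under this condition, the heat kernel representation gives, for large $t$,
\[
v(x,t)^2\ge ct^{-1}e^{-(2b+D/2)t}\qquad\text{for }|x-Dt|\le1 .
\]
Suppose that the solution converges to the front with speed $2$. Let $\epsilon>0$ be small and $z=x-(2+\epsilon)t$. Then $u^2\le\epsilon$ for $z\ge0$ and $t\ge t_0$. On this quadrant, let $\underline u\ge0$ solve
\[
\underline u_t=\underline u_{zz}+(2+\epsilon)\underline u_z+(1-u^2)\underline u+v^2
\]
with zero initial and boundary values. Comparison gives $|u-\underline u|\le Ce^{-z}$, so $\underline u$ is bounded.

On the other hand, we bound $\underline u$ from below by the Dirichlet heat kernel with potential $1-\epsilon$, keeping only the source near $z=(D-2-\epsilon)t$ during $[t-1,t]$. For fixed $K>0$, this gives
\[
\liminf_{t\to\infty}\frac1t\log\underline u(1,(K+1)t)\ge(D-2-\epsilon)-\Big(2b+\frac D2\Big)-\frac{D^2}{4K}-3\epsilon K .
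\]
Since $D>4+4b$, the right side is positive for large $K$ and small $\epsilon$. This is a contradiction.
\end{proof}

\noindent\textbf{Limitations.} Like the results of \cite{AS2,A}, Theorem \ref{t:1} is local: the data in $\mathcal U$ are uniformly close to the front. All components in \eqref{e:pde} have the same order, so the mixed order system of \cite{FHSS} is not literally covered. We have shown that non-resonance is necessary only in the family \eqref{e:ex2}, and we do not prove a general converse. When $\eta^\un>\eta_*$, condition \eqref{e:NR} also excludes sums of stable roots that land in $\cS^\s$. Such resonances are not pinched in the sense of \cite{FHS}. We expect them to be harmless, but our normal form has poles there.

\end{document}
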